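\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand\CC{\mathbb{C}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\cR{\mathcal{R}}
\newcommand\cS{\mathcal{S}}
\newcommand\cZ{\mathcal{Z}}
\newcommand\HH{\mathfrak{H}}
\newcommand\sD{\mathsf{D}}
\newcommand\bD{\overline{\mathsf{D}}}
\newcommand\kk{\mathbf{k}}
\newcommand\ga{\gamma}
\newcommand\la{\lambda}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{Zhedanov's Algebra and the Double Affine Hecke Algebra\\
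in Arbitrary Rank. The Spherical Subalgebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Koornwinder identified the spherical subalgebra of the double affine Hecke algebra (DAHA) of type $(C_1^\vee,C_1)$ with Zhedanov's algebra at a fixed value of the Casimir element. We extend this to type $(C_n^\vee,C_n)$ for every $n$. An algebra $\cZ_n$ is defined by explicit linear relations and one family of $q$-commutator relations. It is isomorphic to the spherical subalgebra whenever $q\ne1$ and $t/q$ is not a root of unity of order $2,\dots,n$. If $q$ is not a root of unity, this condition is also necessary. For the excluded values of $t$, further quadratic relations complete the presentation. The antispherical subalgebra is described by the same algebra with shifted parameters.
\end{abstract}

\section{Introduction}

Zhedanov \cite{Z} found that the Askey--Wilson operator $K_0$ and the operator $K_1$ of multiplication by $z+z^{-1}$ generate an algebra which closes under $q$-commutators. Koornwinder \cite{K1} showed that Zhedanov's relations and the value $Q_0$ of a Casimir element imply all relations between these operators. In \cite{K2} he proved that the resulting algebra $AW(3,Q_0)$ is the spherical subalgebra of the DAHA of type $(C_1^\vee,C_1)$. He assumed that $q$ is not a root of unity and that $abcd\ne q^{-m}$ for $m\ge0$. Oblomkov \cite{O} had treated the commutative case $q=1$, and Terwilliger \cite{T} later gave a universal version which admits roots of unity. All of this concerns rank one. Higher rank is mentioned in \cite{K2} as a possible direction.

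The DAHA of type $(C_n^\vee,C_n)$ is due to Noumi \cite{N} and Sahi \cite{S}, and it has one more parameter $t$. Its spherical subalgebra contains the operator of Koornwinder \cite{K0} and the commuting operators of van Diejen \cite{vD}. Rains \cite{R2} studied elliptic versions as flat deformations of symmetric powers of surfaces. Chalykh and Ryan \cite{CR} related the case $q=1$ to character varieties, and Yoshida \cite{Y} conjectured a realization as a Coulomb branch. Grantcharov \cite{G} recently described the DAHA by zeros and residues. For $GL_n$, the spherical DAHA is generically a quotient of the elliptic Hall algebra \cite{SV}, and for $GL_2$ a presentation is given in \cite{BJ}. To our knowledge, no presentation of the spherical subalgebra of type $(C_n^\vee,C_n)$ has been given for $n\ge2$.

This paper gives one. The algebra $\cZ_n$ of Definition \ref{defZ} has generators modelled on van Diejen's operators, with polynomial weights inserted. As in Zhedanov's algebra, its essential relations are $q$-commutators. The main result, Theorem \ref{main}, says the following whenever the spherical subalgebra is defined and $q\ne1$.
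\begin{itemize}\itemsep=0pt
\item $\cZ_n$ maps onto the spherical subalgebra.
\item The map is an isomorphism if $t/q$ is not a root of unity of order $2,\dots,n$. The algebra then has $n+2$ generators, which for $n=1$ correspond to Zhedanov's three. There is no further condition on $a,b,c,d$, and $q$ may be a root of unity.
\item If $q$ is not a root of unity, the condition on $t/q$ is necessary.
\item In every case the kernel is generated by quadratic relations.
\end{itemize}
The extra relations in the last statement result from a finite elimination; we have no closed formula for them. For $n=1$ we recover the theorem of \cite{K2}.

Several ingredients have known sources. Leading coefficients are used as in \cite{R2}, and weighted operators as in the theory of dressed monopole operators \cite{BFN}. The form of the weights below comes from composing two half-step operators like those of \cite{R1}. Certain twists of van Diejen's operators were studied in \cite{DK}. Constant terms supported at $qu^2=1$ also occur in difference operator representations of shifted $\imath$quantum groups \cite{LWW}. The polynomials $\pi_m$ and the filtration by partitions in Section \ref{secZ} are modelled on the elliptic Hall algebra and its shuffle realization \cite{SV,FHHSY}. No theorem from these papers is needed in the proofs.

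Section \ref{secE} collects facts about the DAHA. Section \ref{secZ} defines $\cZ_n$ and proves that its basic representation is faithful. Sections \ref{secS} and \ref{secA} treat the spherical and antispherical subalgebras.

\subsection*{Conventions}
Let $n\ge1$, and let $q,t,a,b,c,d$ be nonzero complex numbers with $q\ne1$. Put $[j]_t:=1+t+\dots+t^{j-1}$. Two conditions will be used, each only where stated:
\begin{gather}
W(t):=\prod_{j=1}^n[j]_t\,(1-abt^{j-1})\ne0,\label{H1}\\
[j]_t\,[j]_{t/q}\ne0\qquad(j=1,\dots,n).\label{H2}
\end{gather}
Condition \eqref{H1} is the one under which the symmetrizing idempotent exists. Put
\begin{gather*}
\ga(u):=\frac{1-tu}{1-u},\qquad
\psi(u;x):=\prod_j\ga(ux_j)\ga(u/x_j),\qquad
\kappa:=(1-t)\ga(1/q)=\frac{(1-t)(q-t)}{q-1},\\
N(u):=(1-au)(1-bu)(1-cu)(1-du),\qquad
A(u):=\frac{N(u)}{(1-u^2)(1-qu^2)}.
\end{gather*}
Note that $\ga(u/t)\ga(1/u)=t$. A fraction $v/qu$ means $v/(qu)$.

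The residues of a rational function $F(u)$ are always those of $F(u)\,du/u$. Their sum over $\CC^*$ is written $\langle F\rangle$. It equals the constant term of $F$ at $\infty$ minus the constant term at $0$.

Let $\cA:=\CC[z_1^{\pm1},\dots,z_n^{\pm1}]$, let $W$ be the group of permutations and inversions of the $z_i$, and put $\Lambda:=\cA^W$. Partitions $\la$ have at most $n$ parts, $W_\la$ is the stabilizer of $\la$, and $\omega_k:=(1^k,0^{n-k})$. For $\mu,\la\in\ZZ^n$ write $\mu\le\la$ if all partial sums of $\la-\mu$ are nonnegative.

\section{Summary of earlier results}\label{secE}

\subsection{Van Diejen's operators}

A \emph{difference operator} is a finite formal sum $\sum_{\mu\in\ZZ^n}U_\mu(z)\tau^\mu$ with rational coefficients, where $\tau^\mu z_i=q^{\mu_i}z_i\tau^\mu$. It has \emph{degree $\le\la$} if only $\mu\le\la$ occur. We then call $U_\la$ its \emph{leading coefficient}.

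An \emph{arrow} at the index $i$ is a pair $(y,v)$ with $y\in\{z_i,z_i^{-1}\}$ and $v\in\{qy,y^{-1}\}$. It is \emph{moving} if $v=qy$ and \emph{resting} if $v=y^{-1}$. Let $\Gamma$ be a set of arrows $(y_1,v_1),\dots,(y_k,v_k)$ at distinct indices, and let $x$ be the list of the other $n-k$ variables $z_j$. Let $\tau^\Gamma$ be the shift that multiplies $y_i$ by $q$ for each moving arrow. Put
\[
\wt(\Gamma):=(-1)^{\#\{\text{resting arrows}\}}\prod_iA(y_i)\psi(y_i;x)\prod_{i<j}\ga(y_iy_j)\ga(v_iv_j/q).
\]
Let $\cQ_k$ be the algebra of Laurent polynomials $\phi(y;v;x)$ in $k+k+(n-k)$ independent variables which are symmetric in $y$, symmetric in $v$, and invariant under permutations and inversions of $x$. For $\phi\in\cQ_k$ define the $W$-invariant operator
\begin{equation}\label{Dk}
D_k(\phi):=\sum_{|\Gamma|=k}\phi(y;v;x)\wt(\Gamma)\,\tau^\Gamma\qquad(0\le k\le n).
\end{equation}
So $D_0(\phi)$ is multiplication by $\phi\in\Lambda$. Up to normalization, $D_1(1)$ is Koornwinder's operator and the $D_k(1)$ are van Diejen's operators.

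\subsection{The double affine Hecke algebra of type $(C_n^\vee,C_n)$}

We follow \cite{N,S,M}, with the variables inverted. The affine roots are the formal monomials $\xi=q^rz^\alpha$, where $r\in\ZZ$ and $\alpha$ is a root of type $C_n$. The simple ones are
\[
\xi_0=qz_1^2,\qquad\xi_i=z_{i+1}/z_i\quad(0<i<n),\qquad\xi_n=z_n^{-2}.
\]
Thus $\xi>0$ if $r>0$, or if $r=0$ and $\alpha<0$. The reflections $s_0,\dots,s_n$ generate $\ZZ^n\rtimes W$, and $s_0$ sends $z_1$ to $1/qz_1$. Put $\ga_\xi:=\ga(\xi)$ if $\alpha$ is short. For long roots put, with $u=q^rz_i^{\pm1}$,
\[
\ga_{u^2}:=\frac{(1-au)(1-bu)}{1-u^2},\qquad\ga_{qu^2}:=\frac{(1-cu)(1-du)}{1-qu^2}.
\]
With $t_0=-cd/q$, $t_n=-ab$ and $t_i=t$ otherwise, let
\begin{equation}\label{Ti}
T_i:=t_i+\ga_{\xi_i}(s_i-1)=(1+s_i)\ga_{\xi_i^{-1}}-1.
\end{equation}
The DAHA $\HH$ is the subalgebra of the crossed product $\CC(z)\rtimes(\ZZ^n\rtimes W)$ generated by $\cA$ and the $T_i$. The $T_i$ satisfy the braid relations and $(T_i-t_i)(T_i+1)=0$, and they preserve $\cA$. Moreover $\HH=\bigoplus_w\cA T_w$, and
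\begin{equation}\label{tri}
T_w=\Bigl(\prod_{\xi>0,\ w^{-1}\xi<0}\ga_\xi\Bigr)w+\text{terms lower in the Bruhat order}.
\end{equation}
The next two lemmas are standard in substance. We prove them to fix normalizations and to cover special parameters.

\begin{Lemma}\label{idem}
Let $W'$ be a finite standard parabolic subgroup and $\eps\colon W'\to\{\pm1\}$ a character. Write $\eps(\xi)$ for its value on the reflection in a root $\xi$ of $W'$. Then the Hecke algebra of $W'$ contains
\[
\Theta:=\Bigl(\prod_{\xi>0,\ \eps(\xi)=-1}\ga_\xi\Bigr)\sum_{w\in W'}\eps(w)\,w\,\Bigl(\prod_{\xi<0,\ \eps(\xi)=1}\ga_\xi\Bigr).
\]
\end{Lemma}
\begin{proof}
Take $\Theta'=\sum_{w\in W'}c_wT_w$, with $c_w$ multiplicative on reduced words and $c_{s_i}=1$ or $-1/t_i$ according as $\eps(s_i)=1$ or $-1$. Then $T_i\Theta'=t_i\Theta'$ or $-\Theta'$, respectively. Let $g$ be the first product in $\Theta$. By \eqref{Ti}, $s_ig^{-1}\Theta'=\eps(s_i)g^{-1}\Theta'$. Hence $\Theta'=g\sum_w\eps(w)\,w\,h$ for a rational function $h$. By \eqref{tri}, the coefficient of the longest element shows that $h$ is a nonzero multiple of the second product.
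\end{proof}

Assume \eqref{H1} for the rest of this section. Put $C:=\prod_{\alpha>0}\ga_{z^\alpha}$. The symmetrizing idempotent is
\[
P:=W(t)^{-1}\sum_{w\in W}T_w=W(t)^{-1}\sum_{w\in W}w\,C,
\]
and $P\HH P$ is the \emph{spherical subalgebra}. Let $e:=|W|^{-1}\sum_{w\in W}w$, so that $Pe=e$ and $eP=P$. For $U\in P\HH P$ there is a unique $W$-invariant difference operator $D$ with $Ue=De$. The map $U\mapsto D$ is an algebra homomorphism, and it is injective since $U=UeP$. We identify $P\HH P$ with its image $\cS$. For a partition $\la$ put
\[
\Delta_\la:=\prod_{\alpha>0}\ \prod_{0\le r<(\alpha,\la)}\ga_{q^rz^\alpha}.
\]

\begin{Lemma}\label{lead}
There is a decomposition $\cS=\bigoplus_\la\cS_\la$ such that $\cS_\la$ consists of operators of degree $\le\la$, and the leading coefficient maps $\cS_\la$ bijectively onto $\cA^{W_\la}\Delta_\la$.
\end{Lemma}
\begin{proof}
Let $w_\la$ be the shortest element of $W\tau^\la W$. It lies in $\tau^\la W$. By minimality, the roots in \eqref{tri} for $w_\la$ are the $q^rz^\alpha$ with $0<r<(\alpha,\la)$. The elements below $w_\la$ lie in double cosets $W\tau^\nu W$ with $\nu<\la$.

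The spaces $\cS_\la:=P\cA T_{w_\la}P$ span $\cS$. For $s_i\in W_\la$ we have $s_iw_\la=w_\la s_{i'}$ for some $i'\ge1$, with $t_{i'}=t_i$. So $T_iT_{w_\la}P=t_iT_{w_\la}P$, which means that $T_{w_\la}P$ is left invariant under $W_\la$. Let $C_\la$ be the factor of $C$ belonging to the roots of $W_\la$. For $f\in\cA$ we get
\[
W(t)\,PfT_{w_\la}P=\sum_{w\in W/W_\la}w\,\frac{C}{C_\la}\,\phi\,T_{w_\la}P,\qquad
\phi:=\sum_{w\in W_\la}w(C_\la f)\in\cA^{W_\la}.
\]
This operator depends only on $\phi$, has degree $\le\la$, and has leading coefficient $\phi\Delta_\la$. Every $\phi$ occurs, because the Poincar\'e polynomial of $W_\la$ divides $W(t)$. The sum is direct by triangularity.
\end{proof}

\section{Zhedanov's algebra in rank $n$}\label{secZ}

\subsection{Generators and relations}

First let $t\ne1,q$. Let $m\in\ZZ$, let $f$ be a Laurent polynomial in one variable, and write $f^{\otimes k}:=f(y_1)\cdots f(y_k)$. The structure constants of Zhedanov's algebra are replaced by the following Laurent polynomials:
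\begin{gather*}
L_m:=\frac1{1-t}\Bigl\langle u^m\prod_i\frac{\ga(y_i/u)}{\ga(v_i/qu)}\Bigr\rangle,\qquad
M_m:=\frac1\kappa\Bigl\langle u^m\prod_i\ga(y_i/u)\ga(u/v_i)\Bigr\rangle,\\
\eta_f(z):=\frac1{1-t}\Bigl\langle\frac{f(u)N(u)\,(t^n-\psi(u;z))}{(1-qu^2)(1-tu^2)}\Bigr\rangle
+\frac{qt^n}{2(1-t)(q-t)}\sum_{qu^2=1}f(u)N(u),\\
B_{m,f}:=\kappa^{-1}\langle\Omega\rangle+\eta_{u^mf}(v,x)-q^m\eta_{u^mf}(y,x).
\end{gather*}
Here
\[
\Omega(u):=f(u)A(u)\psi(u;x)\bigl(u^m\theta(u;v)-u^{-m}\theta(u;y^{-1})\bigr),\qquad
\theta(u;v):=\prod_i\ga(u/v_i)\ga(v_i/qu).
\]
We regard $L_m$, $M_m$, $B_{m,f}$ as elements of whichever $\cQ_k$ the context requires, and $\eta_f\in\Lambda$. Since $\psi(u;z)=t^n$ when $tu^2=1$, the residue theorem gives
\begin{equation}\label{eta}
\eta_f=\sum_j\sum_{y=z_j^{\pm1}}f(y)A(y)\psi(y;z_{\hat\jmath})-\kappa^{-1}\Res_{qu^2=1}f(u)A(u)\psi(u;z),
\end{equation}
where $\hat\jmath$ denotes omission of the $j$th variable. Finally define $\cR_m\colon\cQ_k\to\cQ_{k-1}$ by
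\[
(\cR_m\phi)(y;v;x):=\sum_j\sum_{u=x_j^{\pm1}}\frac{u^m-(t/qu)^m}{qu^2-t}\,\frac{N(u)\psi(u;x_{\hat\jmath})}{1-u^2}\,\phi(y,u;\,v,u^{-1};\,x_{\hat\jmath}).
\]
This is a Laurent polynomial, because its product with the Weyl denominator in $x$ is an anti-invariant Laurent polynomial.

\begin{Definition}\label{defZ}
The algebra $\cZ_n=\cZ_n(a,b,c,d;q,t)$ is generated by symbols $\sD_k(\phi)$, linear in $\phi\in\cQ_k$, for $0\le k\le n$. Put $\sD_{n+1}:=0$. The relations are $\sD_0(1)=1$ and
\begin{gather}
\sD_0(g)\,\sD_k(\phi)\,\sD_0(h)=\sD_k\bigl(g(y,x)\,\phi\,h(v,x)\bigr)\qquad(g,h\in\Lambda,\ k\ge0),\label{Z1}\\
\sD_k(L_m\phi)=\sD_{k-1}(\cR_m\phi)\qquad(k\ge1),\label{Z2}\\
\sD_k(f^{\otimes k})\,\sD_1(y^mf)-q^m\,\sD_1(y^mf)\,\sD_k(f^{\otimes k})\notag\\
\qquad=\sD_{k+1}(f^{\otimes(k+1)}M_m)-\sD_k(f^{\otimes k}B_{m,f})\qquad(k\ge1),\label{Z3}
\end{gather}
for all $m$, $f$ and $\phi$.
\end{Definition}

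\begin{Remark}\label{limit}
The definition extends to $t=1$ and $t=q$. By \eqref{Z2}, with $\beta:=(1-t)t^{k+1}$, the two arguments on the right of \eqref{Z3} may be replaced by
\[
f^{\otimes(k+1)}(M_m-\kappa^{-1}\beta L_m)\qquad\text{and}\qquad
f^{\otimes k}B_{m,f}-\kappa^{-1}\beta\,\cR_m(f^{\otimes(k+1)}).
\]
Like $L_m$, these are Laurent polynomials in $t$. Indeed, for $t\in\{1,q\}$ we have $\ga(u/v)\ga(v/qu)=t$, so $\kappa M_m=\beta L_m$. By \eqref{eta}, $\kappa B_{m,f}$ then reduces to the sum of the residues of $\Omega$ at the points $x_j^{\pm1}$. This gives $\kappa f^{\otimes k}B_{m,f}=\beta\cR_m(f^{\otimes(k+1)})$. We use this form of \eqref{Z3} for $t=1,q$.
\end{Remark}

\subsection{The basic representation}

\begin{Proposition}\label{rep}
The operators \eqref{Dk} satisfy the relations of $\cZ_n$.
\end{Proposition}
The resulting homomorphism $\sD_k(\phi)\mapsto D_k(\phi)$ is called the \emph{basic representation}.

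\begin{proof}
Relation \eqref{Z1} is clear. For the others we may take $q$ and $t$ generic. Fix an index $i_0$ and a set $\Gamma'$ of arrows $(y_i,v_i)$ at other indices. Let $x'$ be the variables other than $z_{i_0}$ that carry no arrow. Put $\sigma(u):=A(u)\psi(u;x')$ and
\[
g(u):=\prod_i\ga(uy_i),\quad\bar g(u):=\prod_i\ga(u/y_i),\quad
h(u):=\prod_i\ga(uv_i/q),\quad\bar h(u):=\prod_i\ga(u/v_i).
\]
Checking $v_i=qy_i$ and $v_i=1/y_i$ separately, we see that
\begin{equation}\label{K}
h(u)\bar h(u)=g(u)\bar g(u/q).
\end{equation}
Let $(y,v)$ be an arrow at $i_0$. We suppress a common factor independent of $z_{i_0}$. Then
\[
\wt(\Gamma')=g(y)g(1/y),\qquad\wt(\Gamma'\cup\{(y,v)\})=w(y,v):=\pm\sigma(y)g(y)h(v),
\]
with the minus sign for a resting arrow.

\medskip\noindent\textbf{Relation \eqref{Z2}.}
A moving arrow contributes the factor $1$ to the product defining $L_m$. A resting arrow $(y,1/y)$ gives poles at $u=y$ and $u=t/qy$. At both points the factors of the other arrows $\Gamma'$ multiply to $g(1/y)/h(1/y)$, by \eqref{K} and $\ga(u/t)\ga(1/u)=t$. So the two residues contribute
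\[
\frac{y^m-(t/qy)^m}{\ga(1/qy^2)}\,\frac{g(1/y)}{h(1/y)}
\]
to $L_m$. Multiplication by $w(y,1/y)$ gives
\[
\wt(\Gamma')\,\frac{y^m-(t/qy)^m}{qy^2-t}\,\frac{N(y)\psi(y;x')}{1-y^2}.
\]
Multiplying by $\phi$ and summing over $\Gamma'$, $i_0$ and $y$ yields $D_{k-1}(\cR_m\phi)$.

\medskip\noindent\textbf{Relation \eqref{Z3}.}
The argument uses no property of $N$. So we may replace $N$ by $fN$ and take $f=1$. Write $D_k=D_k(1)$ and $E:=D_1(y^m)+\eta_{u^m}$. By \eqref{eta},
\[
E=E^+-\kappa^{-1}\Res_{qu^2=1}u^mA(u)\psi(u;z),
\]
where $E^+$ is the part of $D_1(y^m)$ coming from moving arrows. We must prove that
\begin{equation}\label{goal}
\kappa\,(D_kE-q^mED_k)=D_{k+1}(\kappa M_m)-\sum_{|\Gamma|=k}\wt(\Gamma)\langle\Omega\rangle\,\tau^\Gamma.
\end{equation}
By \eqref{K}, $\Omega$ has no pole at $u=\pm1$. Its poles lie at $qu^2=1$, at the $x_j^{\pm1}$, and at $v_i$, $v_i/q$, $1/y_i$, $1/qy_i$. We treat these three kinds in turn.

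\emph{Step 1.} If $qu^2=1$, then $\theta(u;v)=\psi(u;v)$, $\theta(u;y^{-1})=\psi(u;y)$ and $u^{-m}=q^mu^m$. Hence these poles account exactly for the contribution of $E-E^+$ to the left side of \eqref{goal}.

\emph{Step 2.} Consider the terms in which $E^+$ moves $y=z_{i_0}^{\pm1}$ to $qy$, while the $k$ arrows $\Gamma'$ of $D_k$ lie at other indices. Put $\Psi(u):=g(1/u)\bar h(u)$. By \eqref{K}, their coefficients in $D_kE^+$ and $E^+D_k$ are, respectively,
\begin{align*}
g(y)g(1/y)\cdot y^m\sigma(y)h(qy)\bar h(y)&=w(y,qy)\,y^m\Psi(y),\\
y^m\sigma(y)g(y)\bar g(y)\cdot g(qy)g(1/qy)&=w(y,qy)\,y^m\Psi(qy).
\end{align*}
In $D_{k+1}(\kappa M_m)$, the two poles belonging to the arrow $(y,v)$ of $\Gamma'\cup\{(y,v)\}$ contribute
\[
w(y,v)\,(1-t)\ga(y/v)\bigl(y^m\Psi(y)-v^m\Psi(v)\bigr).
\]
For $v=qy$ this equals the contribution of the two terms above to the left side of \eqref{goal}. For $v=1/y$ it equals, by \eqref{K},
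\[
-\wt(\Gamma')\,(1-t)\ga(y^2)\sigma(y)\bigl(y^mh(1/y)\bar h(y)-y^{-m}g(y)\bar g(1/qy)\bigr)=\wt(\Gamma')\Res_{u=y}\Omega,
\]
with $\Omega$ formed from $\Gamma'$. This cancels the poles of the second kind in \eqref{goal}.

\emph{Step 3.} In the remaining terms, $E^+$ and one arrow of $D_k$ act at the same index $i_0$. Let $\Gamma'$ consist of the other $k-1$ arrows, and put
\[
r_1(u):=u^m\sigma(u)h(1/u)\bar h(u),\qquad r_2(u):=u^{-m}\sigma(u)g(u)\bar g(1/qu).
\]
The four poles belonging to an arrow $(y,v)$ at $i_0$ contribute to the right side of \eqref{goal} the coefficient
\begin{equation}\label{four}
\kappa\,w(y,v)\bigl(r_1(v)-r_1(v/q)-r_2(1/y)+r_2(1/qy)\bigr).
\end{equation}
In $D_kE^+$, an arrow $(y,v)$ followed by a move $u\to qu$, where $u=v^{\pm1}$, has coefficient
\[
w(y,v)\,u^m\sigma(u)h(qu)\bar h(u).
\]
In $-q^mE^+D_k$, a move $y\to qy$ followed by an arrow $(u,v)$, where $u=(qy)^{\pm1}$, has coefficient
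\[
-(qy)^m\sigma(y)g(y)\bar g(y)\,w(u,v).
\]
The two terms ending at $q^2y$ cancel by \eqref{K}. The other six are, again by \eqref{K}:
\[
\begin{array}{lll}
\text{first}&\text{second}&\text{coefficient}\\ \hline
(y,1/y)&y\to qy&-w(y,qy)\,r_1(y)\\
(1/y,y)&y\to qy&-w(y,qy)\,r_2(1/y)\\
y\to qy&(qy,1/qy)&\phantom{-}w(y,qy)\,r_1(qy)\\
y\to qy&(1/qy,qy)&\phantom{-}w(y,qy)\,r_2(1/qy)\\
(y,qy)&1/qy\to1/y&-w(y,1/y)\,r_1(1/qy)\\
y\to qy&(1/qy,1/y)&\phantom{-}w(y,1/y)\,r_2(1/qy)
\end{array}
\]
After multiplication by $\kappa$, the first four rows give \eqref{four} for $v=qy$. The last two give \eqref{four} for $v=1/y$, except for $\kappa$ times
\[
w(y,1/y)\bigl(r_1(1/y)-r_2(1/y)\bigr)
=\sigma(y)\sigma(1/y)h(y)h(1/y)\bigl(y^mg(1/y)\bar h(y)-y^{-m}g(y)\bar h(1/y)\bigr).
\]
This is odd under $y\mapsto1/y$, so it vanishes in the sum over $y=z_{i_0}^{\pm1}$.
\end{proof}

\subsection{A basis}\label{secB}

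Let $\kk=(k_1,\dots,k_r)$ with $1\le k_i\le n$. Let $\cB_\kk$ be the algebra of Laurent polynomials in groups of variables $y^{(1)},\dots,y^{(r)},x$ of sizes $k_1,\dots,k_r,n-k_1$, symmetric in each group and invariant under inversions of $x$. Define a linear map $\sD_\kk\colon\cB_\kk\to\cZ_n$ by
\[
F_1(y^{(1)};x)F_2(y^{(2)})\cdots F_r(y^{(r)})\mapsto\sD_{k_1}(F_1)\cdots\sD_{k_r}(F_r).
\]
For empty $\kk$ take $\sD_0\colon\Lambda\to\cZ_n$.

For groups $y$, $y'$ of sizes $k$, $l$, divide $\prod_i(X-qy_i)$ by $\prod_j(X-y'_j)$. Let $J(y,y')$ be the ideal generated by the coefficients of the remainder. It is the unit ideal if $l>k$. Let $J_\kk\subset\cB_\kk$ be generated by all the $J(y^{(i)},y^{(i+1)})$.

Suppose that $k_1\ge\dots\ge k_r$, and put $\la=\sum_i\omega_{k_i}$. The substitution
\[
y^{(i)}=q^{i-1}(z_1,\dots,z_{k_i}),\qquad x=(z_{k_1+1},\dots,z_n)
\]
induces an isomorphism $\cB_\kk/J_\kk\cong\cA^{W_\la}$. Indeed, over any commutative algebra, a chain of monic polynomials with invertible constant terms, each dividing the previous one, is the same as the list of its successive quotients.

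By \eqref{Dk}, $D_k(\phi)$ has degree $\le\omega_k$ and leading coefficient $\phi|_{v=qy}\,\Delta_{\omega_k}$. Also $\Delta_{\mu+\nu}=\Delta_\mu\,\tau^\mu(\Delta_\nu)$ for partitions $\mu,\nu$. Therefore the operator representing $\sD_\kk(F)$ has degree $\le\la$ and leading coefficient $(F\bmod J_\kk)\,\Delta_\la$.

Choose a basis of a complement of $J_\kk$ in $\cB_\kk$. We call its images under $\sD_\kk$ the \emph{standard monomials} of shape $\la$. By triangularity, the standard monomials of all shapes are linearly independent in the basic representation.

\begin{Theorem}\label{basis}
Assume \eqref{H2}. Then the standard monomials form a basis of $\cZ_n$, and the basic representation is faithful. The algebra is generated by $\sD_0(\Lambda)$, $\sD_1(1)$ and $\sD_1(y)$.
\end{Theorem}

For the proof, filter $\cZ_n$ by giving $\sD_k(\phi)$ degree $k$. Let $G$ be the associated graded algebra, and denote classes by a bar. Let $p_m$ be the power sums. Expansion at $u=\infty$ shows that, for $m\ge1$,
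\[
L_m\equiv\frac{[m]_t}m\bigl(p_m(y)-p_m(v/q)\bigr)
\]
modulo the ideal generated by the $p_j(y)-p_j(v/q)$ with $1\le j<m$. So $L_1,\dots,L_k$ generate the kernel of the substitution $v=qy$. By \eqref{Z2}, $\bD_k(\phi)$ depends only on $\phi|_{v=qy}$.

Every element of $\cQ_k$ independent of $v$ is a sum of products $g(y,x)F(y)$ with $g\in\Lambda$. By \eqref{Z1}, $g$ can be absorbed in the preceding factor of a product. Hence $G_\kk:=\bD_\kk(\cB_\kk)$ is the span of all products $\bD_{k_1}(\phi_1)\cdots\bD_{k_r}(\phi_r)$. Let $I_k$ be the right ideal $\sum_{k_1\ge k}G_\kk$.

We shall name the groups of variables in a subscript. For example, $\bD_{y|y'}(F)$ means $\bD_{(k,l)}(F)$ with first group $y$ and second group $y'$.

\begin{Lemma}\label{key}
Assume \eqref{H2}. Let $y$, $y'$ have sizes $k$, $l$, and let $F\in J(y,y')$ be symmetric in each group. Then $\bD_{y|y'}(F)\in I_{k+1}$.
\end{Lemma}

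The first assertion of the theorem follows from this lemma. Indeed, the lemma shows that $\bD_\kk(J_\kk)$ lies in the sum of the $G_{\kk'}$ with $\kk'$ lexicographically greater than $\kk$ and of the same total degree. If $\kk$ is not weakly decreasing, then $J_\kk=\cB_\kk$. By descending induction the standard monomials span $G$, hence $\cZ_n$. Their images are independent, so they form a basis and the basic representation is faithful. The generators are obtained in Step 1 below.

\begin{proof}[Proof of Lemma \ref{key}]
Put $\pi_m:=M_m|_{v=qy}$. In $k$ variables we have
\[
\prod_i\ga(y_i/u)\ga(u/qy_i)=t^k\exp\sum_{j\ge1}\frac{(1-t^j)(1-q^jt^{-j})}{j}\,p_j(y)\,u^{-j}
\]
near $u=\infty$, and the value at $u=0$ is also $t^k$. Thus $\pi_0=0$, and for $m\ge1$,
\[
\pi_m\equiv(1-q)t^{k-1}\frac{[m]_t[m]_{q/t}}m\,p_m\pmod{p_1,\dots,p_{m-1}}.
\]
The ideal $(p_1,\dots,p_k)$ contains the unit $y_1\cdots y_k$. So by \eqref{H2},
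\begin{equation}\label{unit}
\pi_1,\dots,\pi_k\ \text{generate the unit ideal of symmetric Laurent polynomials, for }k\le n.
\end{equation}

Let $y_0$ be one more variable. The polynomials $f^{\otimes(k+1)}$ span all symmetric Laurent polynomials in $y\cup y_0$. Hence \eqref{Z3} gives
\begin{equation}\label{pieri}
\bD_{y|y_0}\bigl(\Phi(y_0)\bigr)-\bD_{y_0|y}\bigl(\Phi(qy_0)\bigr)=\bD_{y\cup y_0}\Bigl(\sum_mF_m\pi_m\Bigr)
\end{equation}
for every Laurent polynomial $\Phi(u)=\sum_mF_mu^m$ whose coefficients are symmetric in $y\cup y_0$. Note that any Laurent polynomial in $y,y_0$ which is symmetric in $y$ can be written as $\Phi(y_0)$, and also as $\Phi(qy_0)$, for suitable $\Phi$.

\medskip\noindent\textbf{Step 1.} \emph{The $I_k$ are two-sided ideals.}
By \eqref{unit} and \eqref{pieri}, $G_{(k+1)}\subset G_{(k,1)}+G_{(1,k)}$. So $G$ is generated in degrees $0$ and $1$. By \eqref{pieri} also $G_{(1,k)}\subset G_{(k,1)}+G_{(k+1)}$. This proves the claim.

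The commutator of $\bD_0(\sum_i(z_i+z_i^{-1}))$ with $\bD_1(f)$ is $(1-q)\bD_1((y-1/qy)f)$. Since $1$ and $y$ generate $\CC[y^{\pm1}]$ as a module over $\CC[y-1/qy]$, we also obtain the generators in Theorem \ref{basis}.

\medskip\noindent\textbf{Step 2.} \emph{The case $l=1$.}
Put $\chi(X):=\prod_{i=1}^k(X-qy_i)$, so that $J(y,y_0)$ is generated by $\chi(y_0)$. In \eqref{pieri} take for $\Phi$ any multiple of $(u-qy_0)\chi(u)$. Then $\Phi(qy_0)=0$, while $\Phi(y_0)$ is an arbitrary multiple of $(1-q)y_0\chi(y_0)$. The right side of \eqref{pieri} lies in $I_{k+1}$.

\medskip\noindent\textbf{Step 3.} \emph{From $l$ to $l+1\le n$.}
Put $p(X):=\prod_{j=1}^l(X-y'_j)$. For $i\ge1$ let $\rho_i$ be the coefficient of $X^{-i}$ in the expansion at infinity of
\[
\frac{\chi(X)}{(X-y_0)\,p(X)}.
\]
The $\rho_i$ are symmetric in $y'\cup y_0$ and generate $J(y,y'\cup y_0)$. Modulo $J(y,y')$ the only pole of this fraction is a simple one at $y_0$. Therefore
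\begin{equation}\label{rho}
\rho_{i+1}-y_0^i\rho_1\in J(y,y')\qquad(i\ge0).
\end{equation}
We claim that, for all $F(y,y',y_0)$ symmetric in $y$ and in $y'$,
\begin{equation}\label{two}
\bD_{y|y'|y_0}\bigl(F(\rho_{i+1}-y_0^i\rho_1)\bigr)\in I_{k+1},\qquad
\bD_{y|y_0|y'}\bigl(F(\rho_{i+1}-(qy_0)^i\rho_1)\bigr)\in I_{k+1}.
\end{equation}
The first statement follows from \eqref{rho} and the induction hypothesis.

For the second, write $F=\hat F(y_0)$, where the coefficients of $\hat F(u)$ are symmetric in $y\cup y_0$ and in $y'$. Let $\hat\rho_i(u)$ be the coefficient of $X^{-i}$ in
\[
\frac{(X-qy_0)\,\chi(X)}{(X-u)(X-qu)\,p(X)},
\]
and put $\Phi(u):=\hat F(u)\bigl(\hat\rho_{i+1}(u)-(qu)^i\hat\rho_1(u)\bigr)$. Its coefficients are symmetric in $y\cup y_0$, and $\Phi(y_0)=F(\rho_{i+1}-(qy_0)^i\rho_1)$. At $u=qy_0$ the fraction becomes $\chi(X)/((X-q^2y_0)p(X))$. So $\Phi(qy_0)\in J(y,y')$, by \eqref{rho} with $y_0$ replaced by $q^2y_0$. Applying \eqref{pieri} to the first two factors gives
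\[
\bD_{y|y_0|y'}\bigl(\Phi(y_0)\bigr)\equiv\bD_{y_0|y|y'}\bigl(\Phi(qy_0)\bigr)\pmod{I_{k+1}}.
\]
The right side lies in $I_{k+1}$, by the induction hypothesis and Step 1. This proves \eqref{two}.

Now let $F$ be symmetric in $y$ and in $y'\cup y_0$. Apply \eqref{pieri} to the groups $y'$ and $y_0$, with $\Phi(u)=Fu^j(\rho_{i+1}-u^i\rho_1)$, and use \eqref{two}. We obtain
\[
\bD_{y|y'\cup y_0}\bigl(F(\rho_{i+1}\pi_j-\rho_1\pi_{i+j})\bigr)\in I_{k+1},
\]
where the $\pi_m$ are taken in the variables $y'\cup y_0$. Let $\mathfrak a$ be the largest ideal that $\bD_{y|y'\cup y_0}$ maps into $I_{k+1}$. For $j=0$ we find $\rho_1\pi_i\in\mathfrak a$ for all $i\ge1$. Hence $\rho_1\in\mathfrak a$ by \eqref{unit}. Then $\rho_{i+1}\pi_j\in\mathfrak a$ for all $j$, and so $\rho_{i+1}\in\mathfrak a$. Thus $J(y,y'\cup y_0)\subset\mathfrak a$.
\end{proof}

\section{The spherical subalgebra}\label{secS}

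\begin{Theorem}\label{main}
Assume \eqref{H1}.
\begin{enumerate}\itemsep=0pt
\item[\rm(i)] The basic representation maps $\cZ_n$ onto the spherical subalgebra $\cS$. The images of the standard monomials form a basis of $\cS$.
\item[\rm(ii)] If $t/q$ is not a root of unity of order $2,\dots,n$, this map is an isomorphism $\cZ_n\cong\cS$. Then $\cS$ is generated by $D_1(1)$, $D_1(y)$ and the $n$ elementary symmetric polynomials in the $z_i+z_i^{-1}$.
\item[\rm(iii)] If $q$ is not a root of unity and $t/q$ is a root of unity of order $2,\dots,n$, both conclusions of {\rm(ii)} fail.
\item[\rm(iv)] In every case the kernel is generated by elements that are at most quadratic in the $\sD_k(\phi)$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(i) For $k\ge1$ apply Lemma \ref{idem} to $W'=\langle s_0,\dots,s_{k-1}\rangle$, with $\eps(s_0)=-1$ and $\eps(s_i)=1$ otherwise. This gives
\[
\Theta=\prod_{i\le k}\ga_{qz_i^2}\sum_{w\in W'}\eps(w)\,w\prod_{i<j\le k}\ga(z_i/z_j)\ga(1/qz_iz_j)\in\HH.
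\]
Let $\phi=\phi'(y;x)\phi''(v)\in\cQ_k$, and consider
\[
P\,\phi'(z_1,\dots,z_k;z_{k+1},\dots,z_n)\,\Theta\,\phi''(z_1^{-1},\dots,z_k^{-1})\,P.
\]
In $\Theta$, the sum over permutations removes the factors $\ga(z_i/z_j)$ and gives $[1]_t\cdots[k]_t$. What remains is a signed sum over substitutions $z_i\mapsto1/v_i$ with $v_i\in\{1/z_i,qz_i\}$, and it carries the factors $\ga(v_iv_j/q)$. The left factor $P$ multiplies by $C/C_{\omega_k}$ and sums over $W/W_{\omega_k}$, up to a nonzero constant. The result is a nonzero multiple of $D_k(\phi)$.

So all $D_k(\phi)$ lie in $\cS$; for $k=0$ this is clear. The leading coefficients of the standard monomials of shape $\la$ form a basis of $\cA^{W_\la}\Delta_\la$. Now Lemma \ref{lead} and induction on $\la$ prove (i).

(ii) Here \eqref{H2} holds, so Theorem \ref{basis} applies.

(iv) Let $F\in J(y,y')$, for groups of sizes $k$ and $l$. The operator representing $\sD_{(k,l)}(F)$ has degree $\le\omega_k+\omega_l$. If $l\le k$, its leading coefficient vanishes. Expand it in standard monomials, using (i). Each shape that occurs is $\omega_{k'}+\omega_{l'}$ with $k'\ge l'\ge0$, and either $k'+l'<k+l$, or $k'+l'=k+l$ and $k'>k$.

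Impose these expansions as additional relations; they are at most quadratic. In the quotient algebra the conclusion of Lemma \ref{key} holds by construction. The deduction of the basis from that lemma used only $[j]_t\ne0$ for $j\le n$. So the standard monomials span the quotient, which is therefore isomorphic to $\cS$.

(iii) Let $\zeta=t/q$ have order $j$, with $2\le j\le n$. Take a point
\[
z^0=(\zeta s,\zeta^2s,\dots,\zeta^js,z^0_{j+1},\dots,z^0_n)
\]
with $s,z^0_{j+1},\dots,z^0_n$ generic. The points $q^\nu z^0$, for $\nu\in\ZZ^n$, lie in distinct $W$-orbits, and no denominator $1-q^rz^\alpha$ vanishes at them. So $\cS$ acts on the finitely supported functions on these points. Let $\delta_\nu$ be the delta functions, and let $V_r$ be the span of those with $\nu_1=\dots=\nu_j=r$.

Suppose that $\tau^\mu$ occurs in $D_k(\phi)$ and that $\mu_1,\dots,\mu_j$ are not all equal. Then $\mu_i>\mu_{i'}$ for some $i,i'\le j$ with $i'\equiv i+1\pmod j$. By inspection of $\wt(\Gamma)$, every term of the coefficient of $\tau^\mu$ contains the factor
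\[
1-tq^{\mu_i-\mu_{i'}-1}z_i/z_{i'}.
\]
It vanishes at $q^{\nu-\mu}z^0$ whenever $\nu_1=\dots=\nu_j$. Hence $V:=\bigoplus_rV_r$ is invariant. On $V$ each $D_k(\phi)$ has components of degrees $-1,0,1$ in $r$, and for $k\le1$ only degree $0$ occurs. On the other hand, by genericity, $D_j(1)$ has nonzero matrix entries in both directions between $\delta_0$ and $\delta_{\omega_j}$. So $\cS$ is not generated by the $D_0(\phi)$ and $D_1(\phi)$.

Each term in a defining relation of $\cZ_n$ contains at most one generator with $k\ge2$. Doubling the degree $1$ component of every generator therefore gives a second representation of $\cZ_n$ on $V$. Choose $h\in\Lambda$ equal to $1$ at $q^{\omega_j}z^0$ and to $0$ at all other $q^\nu z^0$ with $\nu\in\{0,\pm1\}^n$. Put $U:=\sD_j(1)\sD_0(h)\sD_j(1)$. Its diagonal entry at $\delta_0$ is some $U_{00}\ne0$ in the first representation, and $2U_{00}$ in the second.

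Let $\Sigma:=\{-2,\dots,2\}^n\setminus\{0\}$, and choose $g\in\Lambda$ with $g(q^\mu z^0)\ne g(z^0)$ for all $\mu\in\Sigma$. Write
\[
\prod_{\mu\in\Sigma}\bigl(X-g(q^\mu z)\bigr)=\sum_ig_iX^i,\qquad g_i\in\Lambda.
\]
In the basic representation, $U':=\sum_i\sD_0(g_i)\,U\,\sD_0(g^i)$ involves no nonzero shift. So it acts as multiplication by some $g'\in\Lambda$, and $U'-\sD_0(g')$ lies in the kernel. Its diagonal entry at $\delta_0$ is $0$ in the first representation. In the second it is therefore
\[
U_{00}\prod_{\mu\in\Sigma}\bigl(g(z^0)-g(q^\mu z^0)\bigr)\ne0.
\]
Hence the kernel is nonzero.
\end{proof}

\begin{Remark}
Let $n=1$. Then \eqref{H1} says $ab\ne1$, and \eqref{H2} is vacuous. The operators of \cite{K2} are $K_0=D_1(1)+1+abcd/q$ and $K_1=z+z^{-1}$. By \eqref{Z1} and \eqref{Z2},
\[
K_0K_1-q^{-1}K_1K_0-(q-q^{-1})D_1(y)\in\Lambda.
\]
So $K_0$ and $K_1$ generate $\cS$ if $q^2\ne1$. Combined with the faithfulness theorem of \cite{K1}, this gives $AW(3,Q_0)\cong\cZ_1\cong\cS$ under the hypotheses of \cite{K2}.

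Let $e_3$, $e_4$ be the elementary symmetric polynomials of degrees $3$, $4$ in $a,b,c,d$. For $f=1$ and $m=1$, relation \eqref{Z3} reduces by \eqref{Z2} to the Askey--Wilson type relation
\[
\sD_1(1)\sD_1(y)-q\,\sD_1(y)\sD_1(1)=(q-1)\,\sD_1\Bigl(\bigl(1+\tfrac{e_4}q\bigr)y-\tfrac{e_3}q+\tfrac{(1+q)e_4}{q^2}\,y^{-1}\Bigr).
\]
\end{Remark}

\begin{Remark}
For $n\ge2$ the generator $D_1(y)$ cannot always be omitted, even if all van Diejen operators are added. Let $q$ not be a root of unity, and take $t=1$, $a=-b=q^{1/2}$, $c=-d=q^{3/2}$.

In rank one $A(u)=(1-q^3u^2)/(1-u^2)$. Among the inversion invariant functions on $q^{\ZZ+1/2}$, the indicator of $\{q^{\pm1/2}\}$ is a joint eigenfunction of $K_0$ and $K_1$, with nonzero eigenvalues. The structure constants $B$, $D_0$, $D_1$ of \cite{K2} vanish for these parameters. Hence the signs of $K_0$ and $K_1$ can be changed independently, and we get four characters $\chi_{\pm\pm}$ of $AW(3,Q_0)$.

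Since $t=1$, the algebra $\cS$ lies in $AW(3,Q_0)^{\otimes n}$. The characters
\[
\chi_{++}\otimes\chi_{--}\otimes\chi_{++}^{\otimes(n-2)}\qquad\text{and}\qquad
\chi_{+-}\otimes\chi_{-+}\otimes\chi_{++}^{\otimes(n-2)}
\]
agree on $\Lambda$ and on all $D_k(1)$. They differ on $\sum_iK_1^{(i)}K_0^{(i)}\in\cS$.
\end{Remark}

\section{The antispherical subalgebra}\label{secA}

Assume \eqref{H1}, and put $C^-:=\prod_{\alpha<0}\ga_{z^\alpha}$. By Lemma \ref{idem}, the antisymmetrizing idempotent is
\[
P^-:=W(t)^{-1}\,C^-\sum_{w\in W}(-1)^{\ell(w)}w.
\]
Parameter shifts of the following kind are familiar from rank one \cite{K2} and from the elliptic setting \cite{R2}.

\begin{Theorem}
Assume in addition that $[j]_{qt}\ne0$ for $j=1,\dots,n$. Then
\[
P^-\HH P^-\cong\cZ_n(qa,qb,c,d;q,qt).
\]
\end{Theorem}

\begin{proof}
A prime will indicate the shifted parameters. They satisfy \eqref{H2}. Let $\delta$ be the Weyl denominator of type $C_n$, and put $g:=C^-\delta\in\cA$. Then
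\[
g^{-1}P^-g=W(t)^{-1}\sum_{w\in W}w\,C^-.
\]
As in Section \ref{secE}, the map $U\mapsto g^{-1}Uge$ identifies $P^-\HH P^-$ with an algebra $\cS^-$ of $W$-invariant difference operators. They preserve $\Lambda$, because $P^-\cA\subset g\Lambda\subset\cA$.

We repeat the proof of Lemma \ref{lead}. The elements $P^-fT_{w_\la}P^-$, with $f\in\cA$, span $P^-\HH P^-$. By \eqref{Ti}, $(\delta C^-_\la)^{-1}T_{w_\la}P^-$ is left invariant under $W_\la$. So the corresponding operator depends only on $\phi:=\sum_{w\in W_\la}w(C^-_\la f)$, which runs through $\cA^{W_\la}$.

The element $w_\la$ maps the positive affine roots with $r=0$ onto those with $r=(\alpha,\la)$. Hence the leading coefficient is a nonzero constant times
\[
\phi\ \frac{\tau^\la(\delta)}{\delta}\prod_{\alpha>0}\ \prod_{0<r\le(\alpha,\la)}\ga_{q^rz^\alpha}.
\]
Up to a power of $q$, the quotient $\tau^\la(\delta)/\delta$ equals $\prod_{\alpha>0}(1-q^{(\alpha,\la)}z^\alpha)/(1-z^\alpha)$. It turns the denominators of the product into those of $\Delta_\la$. The numerators are those of $\Delta_\la$ with $(a,b,t)$ replaced by $(qa,qb,qt)$. So Lemma \ref{lead} holds for $\cS^-$, with $\Delta'_\la$ in place of $\Delta_\la$.

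In particular $\Lambda\subset\cS^-$, and each $D'_1(f)$ differs from an element of $\cS^-$ by a multiplication operator. Applying both to $1$ shows that the difference lies in $\Lambda$. Thus $D'_1(f)\in\cS^-$. By Theorem \ref{basis}, the basic representation embeds $\cZ'_n$ in $\cS^-$. The standard monomials realize all leading coefficients, so this embedding is onto.
\end{proof}

\end{document}
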